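\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newenvironment{pf}{\noindent\textbf{Proof.}}{\hfill$\square$\medskip}

\newcommand{\ra}{\rightarrow}
\newcommand{\w}{\wedge}
\newcommand{\one}{\mathbf{1}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\loc}{\mathsf{loc}}
\newcommand{\GSC}{\mathsf{GSC}}
\newcommand{\SDGSC}{\mathsf{SDGSC}}
\newcommand{\hfp}{H\mathbb{F}_p}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\bc}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title[Localization away from strongly dualizable objects]{A direct construction of localization away from strongly dualizable objects}
\author{Claude}
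\date{Autonomous unpublished manuscript}

\begin{abstract}
Wolcott proved that in a well generated tensor triangulated category generated by its unit, any set of strongly dualizable objects generates a smashing localization. We prove this directly from the axioms, by exhibiting the acyclic part of the unit as the fiber of one explicit map. No representability theorem, homotopy colimit or model is used, and well generation turns out to be unnecessary. We also give uniform proofs of most of Wolcott's results on telescope conjectures in localized categories of spectra, and classify the smashing localizations of the $BP$-local category.
\end{abstract}

\maketitle

\section{Introduction}

Ravenel's telescope conjecture~\cite{Rav84} compares two smashing localizations $L_n^f$ and $L_n$ of the $p$-local stable homotopy category. The acyclics of the first are generated by a finite spectrum, and the conjecture amounts to saying the same of the second. Burklund, Hahn, Levy and Schlank~\cite{BHLS} disproved it for $n\geq 2$.

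The question behind it can be asked in any tensor triangulated category. The Generalized Smashing Conjecture ($\GSC$), which goes back to Bousfield~\cite{Bou}, asks that the acyclics of each smashing localization be generated by a set of compact objects. Localized categories of spectra often have no nonzero compact objects, and Wolcott~\cite{Wol} proposed a variant, the $\SDGSC$, with strongly dualizable objects in their place. It rests on the following main theorem of~\cite{Wol}, which we reprove in Theorem~\ref{main}.\\

\noindent\textbf{Theorem A:} Suppose $\T$ is a tensor triangulated category with $\loc(\one)=\T$, and $A$ is any set of strongly dualizable objects. Then $\loc(A)$ is the kernel of a smashing localization of $\T$.\\

Wolcott assumes in addition that $\T$ is well generated. His proof obtains the localization from~\cite[Prop.~2.1]{IK}, hence from Neeman's theory of well generated categories and Brown representability for them~\cite{Nee}. It then identifies the local objects, shows that they form an ideal, and concludes that the localization is smashing. The later versions known to us, for stable module categories~\cite{Ken} and for presentable $\infty$-categories~\cite{Lia,Jin}, are also set in categories where a general existence theorem is available.

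Our proof needs neither an existence theorem nor a description of the local objects. Duality gives a map $u:\one\ra U$ that is invertible modulo $\loc(A)$, and is zero after smashing with any $B\in A$. Consider
\[
t-\pi:\ \coprod_{n\geq 0}U^{\w n}\longrightarrow\coprod_{n\geq 1}U^{\w n},
\]
where $t$ is multiplication by $u$ and $\pi$ is the projection. Smashing with $B$ kills $t$, so the fiber of $t-\pi$ becomes $B$. Modulo $\loc(A)$, a geometric series inverts $t-\pi$, so the fiber becomes zero. These two facts say that the fiber is the acyclic part of $\one$.

The use of the powers of $u$ is not new. The closest precedent we know is due to Mathew, Naumann and Noel~\cite[Sect.~3]{MNN}. For one dualizable algebra in a presentable stable $\infty$-category, they describe the localized unit as the colimit of such powers. Related towers appear in Miller's finite localizations~\cite{Mil} and in the phantom towers of Christensen~\cite{Chr} and Meyer~\cite{Mey}, and $t-\pi$ is a truncation of the map defining the homotopy colimits of B\"okstedt and Neeman~\cite{BN}. Our contribution is the observation that this single map proves all of Theorem A, existence included, for an arbitrary set $A$ and with no smallness hypothesis.

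Theorem A uses nothing from stable homotopy theory. As a supplement we revisit Wolcott's examples, which he treats one category at a time. The terms below are recalled in Section~\ref{sect-spectra}, and $I$ is the Brown--Comenetz dual of the sphere.\\

\noindent\textbf{Theorem B:} If $\bc{Z}\leq\bc{BP}$, then the three localized telescope conjectures hold at every height in the $Z$-local category. This covers the harmonic, $E(n)$-, $K(n)$-, $\hfp$-, $BP$- and $I$-local categories.\\

\noindent\textbf{Theorem C:} The $\SDGSC$ holds in the harmonic, $E(n)$-, $K(n)$-, $\hfp$- and $BP$-local categories. The $\GSC$ holds in the $E(n)$- and $K(n)$-local categories, and fails in the harmonic, $\hfp$-, $BP$- and $I$-local categories.\\

The $BP$-local $\SDGSC$ was left open in~\cite{Wol}. On the other hand, that paper also asserts the $I$-local $\SDGSC$, which we do not prove; see Remark~\ref{rem-I}.

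Section~\ref{sect-prelims} fixes terminology and proves one standard lemma. Section~\ref{sect-main} proves Theorem A. Section~\ref{sect-spectra} proves Theorems B and C.

\section{Preliminaries}\label{sect-prelims}

\subsection{Categorical setting}
By a \emph{tensor triangulated category} $\T$ we mean a triangulated category with all set-indexed coproducts, carrying a closed symmetric monoidal product $\w$ that is exact in each variable. We write $\one$ for the unit, $F(-,-)$ for function objects, and $DB=F(B,\one)$. Being a left adjoint, $X\w-$ preserves coproducts. Let $\mathrm{ev}_B:B\w DB\ra\one$ be the evaluation. The object $B$ is \emph{strongly dualizable} if the map $DB\w Y\ra F(B,Y)$ adjoint to $\mathrm{ev}_B\w Y$ is invertible for every $Y$.

A triangulated subcategory is \emph{localizing} if it is closed under coproducts and retracts, and $\loc(A)$ is the smallest one containing $A$. It is a \emph{localizing ideal} if it is also closed under smashing with arbitrary objects. When $\loc(\one)=\T$, every localizing subcategory $\sS$ is an ideal, because $\{X\mid X\w\sS\subseteq\sS\}$ is localizing and contains $\one$.

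Given a localizing ideal $\sS$, call a map an \emph{$\sS$-equivalence} if its cofiber lies in $\sS$. These maps are closed under coproducts and under smashing with an object, since both operations preserve exact triangles. By the octahedral axiom, if two of $f$, $g$ and $gf$ are $\sS$-equivalences, so is the third.

\subsection{Background on localization}
A \emph{localization} is an exact functor $L:\T\ra\T$ with a natural map $\eta:\mathrm{id}\ra L$ such that $L\eta$ and $\eta L$ are equal and invertible. It is \emph{smashing} if it is given by smashing with a map $\one\ra R$. It then preserves coproducts, and the converse holds when $\loc(\one)=\T$. The following lemma is standard; compare~\cite[Sect.~3]{BF}.

\begin{lemma}\label{triangle}
Let $\sS$ be the localizing ideal generated by $A$. Suppose $C\ra\one\xrightarrow{\eta}R$ is an exact triangle with $C\in\sS$ and $R\w B=0$ for all $B\in A$. Then $R\w-$ is a smashing localization with kernel $\sS$.
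\end{lemma}

\begin{pf}
The kernel of $R\w-$ is a localizing ideal containing $A$, so it contains $\sS$. Conversely, $R\w X=0$ gives $X\cong C\w X\in\sS$. In particular $R\w C=0$, so $R\w\eta$ and $\eta\w R$ are invertible. Their difference $g:R\ra R\w R$ satisfies $g\eta=0$, so $(R\w g)(R\w\eta)=0$ and $R\w g=0$. Then $(\eta\w R\w R)g=(R\w g)(\eta\w R)=0$, and so $g=0$.
\end{pf}

\section{Localizing away from strongly dualizable objects}\label{sect-main}

Theorem A is the case $\loc(\one)=\T$ of the following.

\begin{theorem}\label{main}
In any tensor triangulated category, the localizing ideal $\sS$ generated by a set $A$ of strongly dualizable objects is the kernel of a smashing localization.
\end{theorem}

\begin{pf}
Complete the sum of the evaluation maps to an exact triangle
\[
\coprod_{B\in A}B\w DB\longrightarrow\one\xrightarrow{\ u\ }U.
\]
Then $u$ is an $\sS$-equivalence. For $B\in A$, the identity of $B$ corresponds to a map $c:\one\ra F(B,B)\cong DB\w B$ with $(\mathrm{ev}_B\w B)(B\w c)=\mathrm{id}_B$. Since $u\circ\mathrm{ev}_B=0$, it follows that $u\w B=0$.

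Put $P=\coprod_{n\geq0}U^{\w n}$ and $P'=\coprod_{n\geq1}U^{\w n}$, so that $P=\one\oplus P'$. Let $\pi:P\ra P'$ be the projection, and let $t:P\ra P'$ be the coproduct of the maps $u\w U^{\w n}:U^{\w n}\ra U^{\w(n+1)}$. Form an exact triangle
\[
C\longrightarrow P\xrightarrow{\ t-\pi\ }P',
\]
and let $R$ be the cofiber of the composite $C\ra P\ra\one$. We check the two hypotheses of Lemma~\ref{triangle}.

\emph{$R\w B=0$ for $B\in A$.} Since $t\w B=0$, the map $(t-\pi)\w B$ is, up to sign, the projection $B\oplus(P'\w B)\ra P'\w B$. Its fiber $C\w B$ therefore maps isomorphically to $B$.

\emph{$C\in\sS$.} Let $N=\coprod_{n\geq0}\one$, with inclusions $\iota_n$, and let $\varphi=\coprod_n u^{\w n}:N\ra P$. Both $\varphi$ and $t$ are $\sS$-equivalences, because $u$ is. Define $d:N\ra N$ by $d\iota_0=0$ and $d\iota_n=\iota_{n-1}$ for $n\geq 1$. Then $\pi\varphi=t\varphi d$, since both sides are zero on the $0$th summand and are $u^{\w n}$ on the $n$th for $n\geq1$. Hence
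\[
(t-\pi)\varphi=t\varphi(1-d).
\]
The map $1-d$ is invertible, with inverse $\iota_n\mapsto\iota_0+\cdots+\iota_n$. By two-out-of-three, $t-\pi$ is an $\sS$-equivalence.
\end{pf}

\begin{remark}
Duality was used only to find an $\sS$-equivalence $u:\one\ra U$ with $u\w B=0$ for all $B\in A$, and any such map will do. For $A=\{\bz/p\}$ in the derived category of $\bz$, take $u=p$. Then $t-\pi$ sends $e_0\mapsto pe_1$ and $e_n\mapsto pe_{n+1}-e_n$. This is the usual presentation of the Pr\"ufer group, so $C=\Sigma^{-1}\bz/p^\infty$.
\end{remark}

\section{Localized categories of spectra}\label{sect-spectra}

\subsection{Background on spectra}
Let $\Sp$ be the $p$-local stable homotopy category. The Bousfield class of $X$ is $\bc{X}=\{W\mid W\w X=0\}$, and $\bc{X}\leq\bc{Y}$ means $\bc{X}\supseteq\bc{Y}$. Write $K(i)$ for the Morava $K$-theories, with $K(\infty)=\hfp$. They are $BP$-modules, they have K\"unneth isomorphisms, and $K(i)\w K(j)=0$ for $i\neq j$. Let $F(n)$ be a finite spectrum of type $n$, so that $K(i)\w F(n)=0$ exactly when $i<n$, and let $T(n)$ be the telescope of a $v_n$ self-map of $F(n)$. We have $\bc{E(n)}=\bc{K(0)\vee\cdots\vee K(n)}$. A spectrum is \emph{harmonic} if it is local with respect to $Q=\bigvee_{i<\infty}K(i)$.

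Fix a spectrum $Z$. Let $L$ be Bousfield localization at $Z$, and $\LL$ the category of $Z$-local spectra. By~\cite[3.5.1, 3.5.2]{HPS}, $\LL$ is tensor triangulated and generated by its unit $LS^0$. The functor $L:\Sp\ra\LL$ is exact and symmetric monoidal, and preserves coproducts and strong dualizability. It preserves compactness if $L$ is smashing. For $W\in\LL$ and $X\in\Sp$ we have
\begin{equation}\label{vanish}
W\w_\LL LX=0\iff W\w X\w Z=0.
\end{equation}
In particular, the Bousfield class $\bc{LX}$ in $\LL$ depends only on $\bc{X}$.

We use the following published results.
\begin{enumerate}
\item[(a)] Localization $L_n$ at $E(n)$ is smashing~\cite[Thm.~7.5.6]{Rav92}. Localization $L_n^f$ at $T(0)\vee\cdots\vee T(n)$ is smashing with kernel $\loc(F(n+1))$, and $L_n^fX\cong v^{-1}X$ if $X$ has type $n$ and $v$ is a $v_n$ self-map~\cite{Mil,MS}.
\item[(b)] The natural map $L_n^fS^0\ra L_nS^0$ is a $BP$-equivalence~\cite[Thm.~2.7(iii)]{Rav93}.
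\item[(c)] A ring spectrum that is $K(i)$-acyclic for all $0\leq i\leq\infty$ is zero~\cite[Thm.~3]{HS}.
\item[(d)] $K(i)\w L_{K(j)}S^0\neq0$ for $i\leq j\leq\infty$. For finite $j$ see~\cite[Prop.~5.3]{HovS}. For $j=\infty$ it is clear, as $L_{K(\infty)}S^0$ is the $p$-complete sphere.
\item[(e)] $S^0$ is harmonic~\cite[Sect.~4]{Rav84}.
\item[(f)] $\bc{I}\leq\bc{\hfp}$ and $I\w\hfp=0$~\cite[Lemma~7.1]{HP}.
\item[(g)] For $Z=K(n)$, the object $LF(n)$ is a compact generator of $\LL$. For $Z=Q$, $\hfp$, $BP$ or $I$, every compact object of $\LL$ is zero~\cite[Thm.~7.3, Cor.~B.13]{HovS}.
\end{enumerate}

\subsection{Local versions of the telescope conjecture}
Following~\cite{Wol}, write $l_n^f$ and $l_n$ for the localizations of $\LL$ with kernels $\bc{\bigvee_{i\leq n}LT(i)}$ and $\bc{\bigvee_{i\leq n}LK(i)}$. We also set $l_{-1}^f=l_{-1}=0$. The three localized telescope conjectures are as follows.
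\[
\begin{array}{ll}
\mathsf{LTC1}_n: & \bc{LT(n)}=\bc{LK(n)}.\\
\mathsf{LTC2}_n: & \text{The natural map } l_n^f\ra l_n \text{ is invertible.}\\
\mathsf{LTC3}_n: & l_n(LX)\cong L(v^{-1}X)\text{ for $X$ of type $n$ and $v$ a $v_n$ self-map.}
\end{array}
\]

Since the $K(i)$ are $BP$-modules, and by (f), each of $Q$, $E(n)$, $K(n)$, $\hfp$ and $I$ has Bousfield class at most $\bc{BP}$. So the next result gives Theorem B.

\begin{theorem}\label{ltc}
For every $Z$, both $l_n^f$ and $l_n$ are smashing, and $\Ker l_n^f=\loc(LF(n+1))$. If $\bc{Z}\leq\bc{BP}$, then $\mathsf{LTC1}_n$, $\mathsf{LTC2}_n$ and $\mathsf{LTC3}_n$ hold for all $n\geq 0$.
\end{theorem}

\begin{pf}
Let $C^f$ and $C$ be the fibers of $S^0\ra L_n^fS^0$ and $S^0\ra L_nS^0$, and apply $L$ to the two triangles. By (a), $LC^f\in\loc(LF(n+1))$, and Lemma~\ref{triangle} applies in $\LL$ with $A=\{LF(n+1)\}$ and $A=\{LC\}$ respectively. Thus smashing with $LL_n^fS^0$ and with $LL_nS^0$ are localizations, the first with kernel $\loc(LF(n+1))$. By~\eqref{vanish} they are $l_n^f$ and $l_n$.

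If $\bc{Z}\leq\bc{BP}$, then $LL_n^fS^0\ra LL_nS^0$ is invertible by (b), which is $\mathsf{LTC2}_n$. For $X$ of type $n$ we get
\[
l_n(LX)\cong LL_nX\cong LL_n^fX\cong L(v^{-1}X),
\]
which is $\mathsf{LTC3}_n$. Since $\bc{L_nX}=\bc{E(n)\w X}=\bc{K(n)}$, the same isomorphisms give $\mathsf{LTC1}_n$.
\end{pf}

\subsection{Smashing localizations}
The next proof adapts an argument of Hovey and Strickland~\cite[Sect.~6]{HovS}, as used in~\cite[Thm.~4.4]{Wol}. The appeal to (c) follows the treatment of $\Sp$ in~\cite[Sect.~4]{Bar}.

\begin{theorem}\label{classify}
Let $Z$ be $Q$, $E(n)$, $K(n)$, $\hfp$ or $BP$. Every smashing localization $l$ of $\LL$ is the identity or is $l_m^f$ for some $m\geq-1$.
\end{theorem}

\begin{pf}
Put $R=l(LS^0)$, and
\[
\sigma=\{0\leq i\leq\infty\mid K(i)\w Z\neq0\},\qquad \tau=\{i\in\sigma\mid K(i)\w R\neq0\}.
\]
By the K\"unneth isomorphism and~\eqref{vanish}, $Z$-acyclic spectra are $K(i)$-acyclic for $i\in\sigma$, and objects of $\Ker l$ are $K(j)$-acyclic for $j\in\tau$. So for $j\in\tau$, the spectrum $Y=L_{K(j)}S^0$ lies in $\LL$ and receives no nonzero map from $\Ker l$. Hence $Y\cong lY\cong L(R\w Y)$. For $i\in\sigma$ with $i\leq j$, (d) gives $K(i)\w R\w Y\cong K(i)\w Y\neq0$. Thus $\tau$ is an initial segment of $\sigma$.

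Suppose $\tau$ is a finite set of integers. Let $m$ be its maximum, or $-1$ if it is empty, and let $X=F(m+1)$. Then $R\w X$ is $K(i)$-acyclic for every $i\in\sigma$, and we claim it is $Z$-acyclic. If $Z\neq BP$, this holds because $\bc{Z}=\bc{\bigvee_{i\in\sigma}K(i)}$. If $Z=BP$, then $\sigma$ contains every $i$. Being a ring object of $\LL$, $R$ is a ring spectrum, so $R\w X\w DX=0$ by (c). Since $X$ is a retract of $X\w DX\w X$, the claim follows. Therefore $\Ker l_m^f=\loc(LX)\subseteq\Ker l$.

Conversely, each $i\leq m$ lies in $\tau$ or outside $\sigma$. So every $W\in\Ker l$ has $W\w K(i)\w Z=0$ for all $i\leq m$. By Theorem~\ref{ltc}, $\Ker l\subseteq\Ker l_m=\Ker l_m^f$, and so $l=l_m^f$.

Otherwise $\tau$ is infinite or contains $\infty$, and $Z$ is $\hfp$, $Q$ or $BP$. In the first case the objects of $\Ker l$ are $Z$-acyclic, hence zero. In the other two cases they are $Q$-acyclic. By (e), $S^0$ then lies in $\LL$ and receives no nonzero map from $\Ker l$, so $R\cong S^0$. In each case $l$ is the identity.
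\end{pf}

\begin{corollary}
Theorem C holds.
\end{corollary}

\begin{pf}
Each kernel in Theorem~\ref{classify} is generated by $0$ or by some $LF(m+1)$. These objects are strongly dualizable, and they are compact when $Z=E(n)$. When $Z=K(n)$, the proof gives $m=-1$ or $m=n$, so the kernel is $\LL$ or $0$, and both are compactly generated by (g). When $Z$ is $Q$, $\hfp$, $BP$ or $I$, (g) shows that the zero functor violates the $\GSC$.
\end{pf}

\begin{remark}\label{rem-I}
In~\cite[Prop.~6.6]{Wol}, the $I$-local Bousfield lattice is computed as the image of the $\hfp$-local one under $\bc{X}\mapsto\bc{L_IX}$, and the $I$-local $\SDGSC$ is deduced from this. However, that assignment is not well defined. The spectrum $\hfp$ and the unit have the same class in the $\hfp$-local category, while $L_I\hfp=0\neq L_IS^0$ by (f). We therefore make no claim about the $I$-local $\SDGSC$. This has no bearing on Theorems A and B.
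\end{remark}

\end{document}
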